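\documentclass[11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,algorithm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\on}{\mathrm{ON}}
\newcommand{\rf}{\mathrm{REF}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\postfl}{\textsc{PostOFL}}
\newcommand{\postst}{\textsc{PostOST}}

\title{Competing with the Best Online Algorithm:\\ Facility Location and Steiner Tree with Arbitrary Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study Online Facility Location when the demands, and any predictions that accompany them, come from an arbitrary correlated random process. We give a polynomial-time algorithm whose expected cost is at most $132$ times that of the \emph{best online algorithm for that process}, in every metric space and for non-uniform opening costs. It needs only one sample of the future per demand, conditioned on the past. The ratio is $O(1/\eps^2)$ even if the samples come from a distribution at total variation distance $1-\eps$ from the true one, and the optimal worst-case competitive ratio can be retained. We obtain the same two guarantees for Online Steiner Tree, through a multiscale decomposition of spanning trees in general metrics. To our knowledge, nothing better than the logarithmic or nearly logarithmic worst-case ratios was known against this benchmark for either problem, even for Markov chains. Finally, we show that for facility location our dependence on the reliability of the predictions is optimal up to a constant factor.
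\end{abstract}

\section{Introduction}

An online algorithm must commit to each decision before it sees the rest of its input. It is usually judged by its competitive ratio, which compares it with a solution chosen in hindsight on the least favorable input. Learning-augmented algorithms~\cite{LV21} also receive a forecast of the future, and their ratio is bounded in terms of the error of that forecast.

Such a bound describes the least useful forecast with a given error. A user, however, has one particular source of information, and would like an algorithm that gets as much out of that source as any algorithm can. We show that, up to a constant factor, a single efficient algorithm does this for all sources, in two of the basic problems of online network design.

\smallskip\noindent{\bf Online Facility Location and Steiner Tree.}
In Online Facility Location (OFL)~\cite{Mey01}, each of $n$ arriving points of a metric space is assigned at once to an open facility. We pay for the facilities and for the assignment distances. The optimal competitive ratio is $\Theta(\log n/\log\log n)$~\cite{Fot08}. In Online Steiner Tree (OST), each arriving point is connected at once to a root, and we pay for the edges. The optimal ratio is $\Theta(\log n)$~\cite{IW91}.

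\smallskip\noindent{\bf Online Facility Location with Predictions.}
Jiang et al.~\cite{JLLTZ22} and Fotakis et al.~\cite{FGGPT} supply each demand with a guess of the optimal facility that serves it. The first paper bounds the competitive ratio in terms of the largest distance $\eta_\infty$ between a guess and its target. The second, which is our starting point, also uses the sum $\eta_1$ of these distances and proves matching upper and lower bounds for uniform opening costs. Its stated motivation is to understand how much predictions can help.

\subsection{Motivation and Contribution}

No summary of the error settles that question. A guess far from its target may still identify the target, and a guess close to it may say nothing new. We therefore take a \emph{prior} $\D$ to be any distribution on sequences of demands and side information, with no independence assumption. Our benchmark is
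\[
\on=\text{the least expected cost of an online algorithm that knows $\D$ and has unlimited computing power.}
\]
This quantity measures exactly what the available information is worth. Every guarantee that holds for some online algorithm, in any error measure, yields an upper bound on $\on$ by averaging over $\D$. The offline optimum cannot serve as the benchmark, since the classical lower bound instances for both problems can be generated by known, time-dependent Markov chains (see~\cite{GGPS25}).

Our algorithms access $\D$ only through a \emph{sampler}, such as a generative model, which completes the observed history to a full input. A sampler is \emph{$\eps$-faithful} if, after every history, the law of its output is within total variation distance $1-\eps$ of the true conditional law. An exact sampler has $\eps=1$. Explicit Markov chains and hidden Markov models have efficient exact samplers.

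In Section~\ref{sec:fl}, we analyze an algorithm that serves each demand greedily and then spends a comparable amount on a facility of the sampled future.

\begin{theorem}[Upper Bound for Facility Location]\label{thm:fl}
There is a polynomial-time randomized algorithm for OFL, making at most one sampler call per demand, with the following property. For every metric space, all opening costs, every prior and every $\eps$-faithful sampler, its expected cost is at most
\[
\frac{132}{\eps^2}\cdot\on .
\]
At the price of a factor $2$, it can also be made $O(\log n/\log\log n)$-competitive against the offline optimum on every input, whatever the sampler returns.
\end{theorem}

The algorithm does not know $\eps$, and the sampler's errors do not accumulate over time. In fact, it needs only a predicted location for each demand, as in~\cite{FGGPT,JLLTZ22}. We bound its ratio by $O(1/\gamma)$, where $\gamma$ is a parameter of these predictions that we call \emph{reliability}. Predictions drawn from the correct conditional law have $\gamma\ge1/2$, however large their errors $\eta_1$ and $\eta_\infty$ are.

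Section~\ref{sec:st} proves the corresponding result for Steiner trees and extends it to single-source rent-or-buy.

\begin{theorem}[Upper Bound for Steiner Tree]\label{thm:st}
There is a polynomial-time algorithm for OST, making at most one sampler call per demand, whose expected cost is $O(1/\eps^2)\cdot\on$ for every metric space, every prior and every $\eps$-faithful sampler. It is also $O(\log n)$-competitive against the offline optimum on every input, whatever the sampler returns.
\end{theorem}

Some constant loss is unavoidable in polynomial time, because a deterministic prior encodes the APX-hard offline problem. We have not tried to optimize the constants. In Section~\ref{sec:lb}, we show that the dependence on reliability cannot be improved.

\begin{theorem}[Lower Bound]\label{thm:lb}
Let $0<\gamma\le1/4$. For every randomized OFL algorithm that sees only the demands and the predictions, there is a prior, with uniform opening costs and predictions of reliability at least $\gamma$, on which its expected cost is $\Omega(1/\gamma)\cdot\on$. The same holds for algorithms that access the prior only through a $\gamma$-faithful sampler.
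\end{theorem}

Both upper bounds start from one observation. Let $z$ be a point that the best online algorithm has already bought. The true future and an exact sample are exchangeable, and $z$ was chosen without seeing either. So with probability at least $1/2$, the solution for the sample comes at least as close to $z$ as the solution for the truth. The main work is to show, in every realization, that the total weight of these successes is bounded by the costs of two solutions: the best online one and an offline one. For OFL, we show that the successes form geometric series and a forest. For OST, the sampled tree near a demand may be much too long to buy. We replace it by a short \emph{skeleton}, and show that what the skeletons miss is covered, at all locations and scales together, by balls of total radius proportional to the length of the tree.

\subsection{Other Related Work}

\noindent{\bf Learning-Augmented Algorithms.}
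Other forms of advice for these problems include several suggested solutions~\cite{ACLPR21}, a predicted demand set~\cite{APT22,XM22}, a random sample of the input~\cite{AFGS22,HKLNP26}, and predictions that are correct with probability $\eps$~\cite{GPSS22}. Matching the greedy cost with spending on the prediction is a standard device in this literature, see e.g.~\cite{GPSS22,JLLTZ22,XM22}. These works compare with offline solutions.

\smallskip\noindent{\bf Stochastic Inputs.}
For i.i.d.\ demands, both problems admit constant ratios against the offline optimum~\cite{GGLS08}. For Markov random fields, the ratios grow with the strength of the correlations~\cite{GGPS25,HKLNP26}. Multi-stage stochastic versions, in which prices change between stages, have approximation ratios that grow with the number of stages~\cite{GPRS11,SS12}. Our prices are fixed, and each demand must be served on arrival. If the support of the prior is listed explicitly, one can solve a linear program for OFL and apply online rounding~\cite{LPS26}. The support is exponentially large already for a Markov chain.

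\smallskip\noindent{\bf Comparison with the Best Online Algorithm.}
This benchmark is classical in paging~\cite{KPR92,LPR99,PV25} and was recently used for metrical task systems~\cite{CT26}. The idea of a random choice that beats every fixed alternative with probability $1/2$ is due to Lund, Phillips and Reingold~\cite{LPR99}. Acting on a posterior sample goes back to Thompson, and Sellke and Valiant~\cite{SV26} showed that in Bayesian bandits this rule makes at most twice as many mistakes as any policy. Kesselheim et al.~\cite{KMPS26} follow the posterior of the offline optimum under arbitrary priors. They obtain bounds against the offline optimum, mainly for fractional problems.

\section{Model and Preliminaries}

\noindent{\bf Notation.}
We work in a finite metric space $(\M,d)$. Balls are closed, $d(x,S)=\min_{y\in S}d(x,y)$, and $d(x,\emptyset)=\infty$. Ties are broken by fixed rules.

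\smallskip\noindent{\bf The Problems.}
In OFL, each site $i\in\M$ has an opening cost $f(i)\in[0,\infty]$, at least one of them finite, and we write $f(S)=\sum_{i\in S}f(i)$. At step $t$, the algorithm may open facilities and must assign the demand $v_t$ to an open one, paying the distance. In OST there is a root $o\in\M$, and an edge $xy$ costs $d(x,y)$. At step $t$, the algorithm may buy edges and must leave $v_t$ connected to $o$. Graphs are covered by taking their shortest-path metric. All decisions are final.

\smallskip\noindent{\bf Priors and the Benchmark.}
A \emph{scenario} is a sequence $\omega=((v_1,s_1),\dots,(v_N,s_N))$ with $N\le n$, where $s_t$ is an arbitrary signal shown together with $v_t$. It is drawn from a finitely supported prior $\D$. The \emph{history} $h_t$ consists of the first $t$ pairs. Any advice that carries information about the future belongs to the signals, so the benchmark sees it too.

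A randomized online algorithm is a mixture of deterministic ones. Hence $\on$ is attained by a deterministic algorithm, which we fix and call \emph{the benchmark}. Its decisions at step $t$ are functions of $h_t$. If $\opt(\omega)$ is the offline optimum, then $\E[\opt(\omega)]\le\on$.

\smallskip\noindent{\bf Predictions.}
Given $h_t$, a sampler uses fresh randomness to output a scenario that extends $h_t$. It is $\eps$-faithful if, for each $h_t$ of positive probability, the output law is within total variation distance $1-\eps$ of $\D(\cdot\mid h_t)$.

For OFL we use a more general notion. Fix a \emph{reference solution}, that is, a set of facilities $\F^*=\F^*(\omega)$ for each scenario. Let $c_t^*$ be its facility nearest to $v_t$, and let $\rf$ be its expected cost. A \emph{prediction} is a point $p_t\in\M$ generated from $h_t$ with fresh randomness. Its \emph{reliability} is
\[
\gamma_t=\min_{z\in\M}\Pr\big[\,d(z,p_t)\le d(z,c_t^*)\ \big|\ h_t\,\big].
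\]

\begin{lemma}[Comparison Lemma]\label{lem:compare}
Let $X,Y$ be independent discrete random variables whose laws are within total variation distance $1-\eps$. Then $\Pr[g(Y)\le g(X)]\ge\eps^2/2$ for every real function $g$.
\end{lemma}

\begin{proof}
Let $\mu(x)=\min\{\Pr[X=x],\Pr[Y=x]\}$, so that $\sum_x\mu(x)\ge\eps$. The probability is at least $\sum_{x,y}\mu(x)\mu(y)\one[g(y)\le g(x)]$. By symmetry in $x$ and $y$, this is at least $\frac12(\sum_x\mu(x))^2$. \qed
\end{proof}

\noindent{\bf Notational Conventions.}
Sums over $t$ range over the steps that occur. We let $\G_t$ consist of $h_t$ and all samples, predictions and coin tosses of earlier steps. The latter depend on $\omega$ only through $h_t$. Thus, given $\G_t$, the scenario has law $\D(\cdot\mid h_t)$, and the scenario, the new sample or prediction, and the new coin are independent.

\section{PostOFL: Facility Location by Posterior Sampling}\label{sec:fl}

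Algorithm~\ref{alg:fl} first serves $v_t$ in the cheapest way. It then looks at the price of facilities very close to $v_t$, and with a suitable probability opens a facility of about that price as close to the prediction as possible. If all sites have the same cost, this facility is $p_t$ itself.

\begin{algorithm}[ht]
\caption{\postfl: step $t$, with open facilities $\F_{t-1}$ (initially $\F_0=\emptyset$)}\label{alg:fl}
\begin{enumerate}
\item Let $a_t=\min\{\,d(v_t,\F_{t-1}),\ \min_{i}(f(i)+d(v_t,i))\,\}$. Serve $v_t$ at cost $a_t$, opening the minimizing site if necessary.
\item Let $r_t=a_t/13$ and $w_t=\min\{f(i): i\in\Ball(v_t,r_t)\}$.
\item If $a_t>0$ and $w_t<\infty$, toss a coin that shows heads with probability $a_t/(2w_t)$. On heads, open the site $x_t$ nearest to $p_t$ among all sites of cost at most $2w_t$.
\end{enumerate}
\end{algorithm}

Since $a_t\le w_t+r_t$, the probability in line~3 is less than $1$. The cost of step $t$ satisfies
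\begin{equation}\label{eq:step}
\E[\cost_t\mid\G_t]\le 2a_t .
\end{equation}

\subsection{Main Properties}

Let $\F^\circ$ be the final set of facilities of the benchmark, and let $c_t\in\F^\circ$ be the facility to which it assigns $v_t$. Put $\lambda_t=d(c_t,c_t^*)$.

\begin{definition}[Near, Lucky and Decisive Steps]
Step $t$ is \emph{near} if $a_t>0$ and $d(v_t,c_t)+d(v_t,c_t^*)\le r_t$. It is \emph{lucky} if $d(c_t,p_t)\le\lambda_t$. It is \emph{decisive} if it is near and lucky and its coin shows heads.
\end{definition}

The arguments of this subsection hold for every outcome of all random choices. In a near step, both $c_t$ and $c_t^*$ lie in $\Ball(v_t,r_t)$, and $d(v_t,\F_{t-1})\ge13r_t$. Hence the coin is tossed, and
\begin{equation}\label{eq:near}
\lambda_t\le r_t,\qquad w_t\le\min\{f(c_t),f(c_t^*)\},\qquad d(c_t,\F_{t-1}),\ d(c_t^*,\F_{t-1})\ge12r_t>0 .
\end{equation}
For a decisive step, let $D_t$ be the distance from $c_t$ to the nearest site of cost at most $2w_t$. The choice of $x_t$ gives $d(p_t,x_t)\le d(p_t,c_t)+D_t$, so
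\begin{equation}\label{eq:after}
d(c_t,\F_t)\le d(c_t,x_t)\le D_t+2\lambda_t .
\end{equation}
We call a decisive step \emph{cost-limited} if $D_t>\lambda_t$, and \emph{linking} otherwise.

\begin{lemma}\label{lem:limited}
The sum of $w_t$ over the cost-limited steps is at most $2f(\F^\circ)$.
\end{lemma}

\begin{proof}
Let $t<t'$ be cost-limited steps with $c_t=c_{t'}=c$. By \eqref{eq:near} and \eqref{eq:after},
\[
12r_{t'}\le d(c,\F_{t'-1})\le d(c,\F_t)<3D_t .
\]
The site that defines $w_{t'}$ is within distance $2r_{t'}<D_t$ of $c$. By the definition of $D_t$, it costs more than $2w_t$. So the values $w_t$ of the cost-limited steps with $c_t=c$ more than double from one to the next. Each is at most $f(c)$, so their sum is at most $2f(c)$. \qed
\end{proof}

\begin{lemma}[Forest Lemma]\label{lem:forest}
The sum of $w_t$ over the linking steps is at most $f(\F^\circ)+f(\F^*)$.
\end{lemma}

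\begin{proof}
Consider the bipartite multigraph on the disjoint union of $\F^\circ$ and $\F^*$ with one edge $c_tc_t^*$ for each linking step $t$. We show that it is a forest. This suffices: after rooting each tree, each edge can be charged to its lower endpoint, whose opening cost is at least $w_t$ by \eqref{eq:near}.

Let $K_t$ be the subgraph with all the vertices and with the edges of the steps after $t$. We prove by downward induction on $t$ that $K_t$ is a forest, and that each of its components $C$ with at least one edge satisfies
\begin{equation}\label{eq:inv}
d(C,\F_t)>0\qquad\text{and}\qquad \diam(C)\le\tfrac14\,d(C,\F_t).
\end{equation}
Diameters and distances are taken in $\M$. The claim is trivial for $t=N$. In passing from $t$ to $t-1$, distances to the open facilities can only grow. So we only need to consider a linking step $t$ and the component that contains its edge.

Let $C_1$ and $C_2$ be the components of $c_t$ and $c_t^*$ in $K_t$. By \eqref{eq:after}, we have $d(c_t,\F_t)\le3\lambda_t$ and $d(c_t^*,\F_t)\le4\lambda_t$. Therefore
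\[
\diam(C_1)\le\tfrac34\lambda_t,\qquad\diam(C_2)\le\lambda_t ,
\]
which also holds for components without edges. Suppose that $C_1=C_2$. This component has an edge, so $0<d(C_1,\F_t)\le3\lambda_t$. But then $\lambda_t\le\diam(C_1)\le\frac34\lambda_t$ is impossible. Hence the new edge creates no cycle.

The merged component $C=C_1\cup C_2$ has diameter at most $\frac34\lambda_t+\lambda_t+\lambda_t\le\frac{11}4r_t$. Each of its points is within $\lambda_t\le r_t$ of $c_t$ or of $c_t^*$. By \eqref{eq:near}, $d(C,\F_{t-1})\ge11r_t>0$. This proves \eqref{eq:inv} for $t-1$. \qed
\end{proof}

\subsection{Consistency: Comparison with the Best Online Algorithm}

\begin{theorem}\label{thm:master}
For every prior, every reference solution and all predictions, \postfl\ satisfies
\[
\E\Big[\sum_t\gamma_t\,\cost_t\Big]\le26\,(\on+\rf).
\]
In particular, if always $\gamma_t\ge\gamma$, its expected cost is at most $\frac{26}{\gamma}(\on+\rf)$.
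\end{theorem}

\begin{proof}
The values $a_t,w_t,\gamma_t$ and the point $c_t$ are determined by $\G_t$. For $c_t$, this is where we use that the benchmark is online. Taking $z=c_t$ in the definition of reliability gives $\Pr[t\text{ is lucky}\mid\G_t]\ge\gamma_t$. With \eqref{eq:step}, we obtain
\begin{equation}\label{eq:lucky}
\E\Big[\sum_t\gamma_t\cost_t\Big]\le2\,\E\Big[\sum_t\gamma_ta_t\Big]\le2\,\E\Big[\sum_{t\text{ lucky}}a_t\Big].
\end{equation}
A step that is not near has $a_t\le13\,(d(v_t,c_t)+d(v_t,c_t^*))$. So these steps contribute at most $13$ times the assignment costs of the benchmark and of the reference solution.

Given $\G_t$, whether a step is near and lucky depends only on $\omega$ and $p_t$, and the coin is independent of both. Hence, by Lemmas~\ref{lem:limited} and~\ref{lem:forest},
\[
\E\Big[\sum_{t\text{ near and lucky}}a_t\Big]=2\,\E\Big[\sum_{t\text{ decisive}}w_t\Big]\le\E\big[6f(\F^\circ)+2f(\F^*)\big].
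\]
The last expectation in \eqref{eq:lucky} is therefore at most $13(\on+\rf)$. \qed
\end{proof}

\begin{corollary}[Consistency]\label{cor:cons}
Suppose that, after every history $h_t$, the law of $p_t$ is within total variation distance $1-\eps$ of the conditional law of $c_t^*$. Then the expected cost of \postfl\ is at most $\frac{52}{\eps^2}(\on+\rf)$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:compare} with $g=d(z,\cdot)$ gives $\gamma_t\ge\eps^2/2$. \qed
\end{proof}

The corollary asks for a calibrated forecast of a single location. No model of the whole future is required. For a deterministic prior we have $\on=\opt$ and $\gamma_t\ge\Pr[p_t=c_t^*]$. In this case Theorem~\ref{thm:master} recovers the $O(1/\eps)$ bound of~\cite{GPSS22} for predictions that are correct with probability $\eps$.

\subsection{Robustness: Arbitrary Predictions}

Theorem~\ref{thm:master} tolerates occasional failures of the predictor. For every threshold $\gamma>0$, it gives, together with \eqref{eq:step},
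\[
\E\Big[\sum_t\cost_t\Big]\le\frac{26}{\gamma}(\on+\rf)+2\,\E\Big[\sum_{t:\,\gamma_t<\gamma}\min_i\big(f(i)+d(v_t,i)\big)\Big].
\]
With uniform cost $f$, each unreliable prediction thus adds at most $2f$. To protect against a predictor that fails throughout, we use a standard combination of two algorithms (compare \cite[Section~4]{FGGPT}).

\begin{proposition}\label{prop:combine}
Two OFL algorithms $A_0,A_1$ can be combined into one whose cost is always at most twice the smaller of their costs.
\end{proposition}

\begin{proof}
Simulate both, and let $C_i(t)$ be the cost of $A_i$ through step $t$. At step $t$, follow an algorithm with the smaller value $C_i(t)$: open all its facilities and copy its assignment of $v_t$. If $t_i$ is the last step at which $A_i$ is followed, all the steps that follow $A_i$ cost at most $C_i(t_i)\le\min\{C_0(N),C_1(N)\}$ in total. \qed
\end{proof}

\noindent{\bf The Proof of Theorem~\ref{thm:fl}.}
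Let $\F^*(\omega)$ be the output of the deterministic polynomial-time $1.52$-approximation algorithm for metric facility location of~\cite{MYZ06}. Then $\rf\le1.52\,\on$. At step $t$, draw $\omega'$ from the sampler and let $p_t$ be the facility of $\F^*(\omega')$ nearest to $v_t$. Given $h_t$, the points $p_t$ and $c_t^*$ are the same function of $\omega'$ and $\omega$, respectively. So their laws are within total variation distance $1-\eps$. Corollary~\ref{cor:cons} gives the ratio $52\cdot2.52/\eps^2<132/\eps^2$.

For the last claim, apply Proposition~\ref{prop:combine} to \postfl\ and the algorithm of~\cite{Fot08}, which is $O(\log n/\log\log n)$-competitive for arbitrary opening costs. \qed

\section{PostOST: The Proof of Theorem~\ref{thm:st}}\label{sec:st}

When a demand arrives at distance $\delta$ from our tree, we can afford to spend $O(\delta)$ on the sampled future. Near the demand, the sampled tree may be far longer than that, because it winds or has many parallel strands. We first determine what to buy in its place.

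\subsection{Skeletons}

\begin{lemma}[Skeleton Lemma]\label{lem:skeleton}
Let $o\in R\subseteq\M$, and let $L$ be the length of a minimum spanning tree of $R$. There is a countable family $\B$ of balls, centered in $R$ and of total radius at most $12L$, with the following property. For every $v\in R$ and every integer power of two $r<d(v,o)/2$, one can compute in polynomial time a set $\Gamma_R(v,r)\subseteq R$ containing $v$ such that
\begin{enumerate}
\item[(i)] $\Gamma_R(v,r)$ has a spanning tree of length at most $48r$;
\item[(ii)] every $u\in R\cap\Ball(v,r)$ lies in a ball of $\B$ that has radius at most $16r$ and meets $\Gamma_R(v,r)$.
\end{enumerate}
\end{lemma}

It is essential that one family $\B$ serves all pairs $(v,r)$. The statement is inspired by stopping-time decompositions of rectifiable curves~\cite{DS93,Jon90}, and the merging step below resembles the ball construction of~\cite{San98}. The proof uses no results from these works.

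\begin{proof}
A \emph{disc} is a pair $b=(x_b,\rho_b)$ with $x_b\in R$ and $\rho_b>0$. It contains the points of $\Ball(x_b,\rho_b)$. Write $b\preceq b'$ if $d(x_b,x_{b'})+\rho_b\le\rho_{b'}$. In that case $b'$ contains all points of $b$.

\smallskip\noindent{\bf The Family $\B$.}
Root the minimum spanning tree at $o$. For $u\ne o$, let $\pi(u)$ be the parent of $u$ and let $\ell_u=d(u,\pi(u))$. Initially, the \emph{active} discs are the discs $(u,\ell_u)$, of total radius $L$. We run one stage for each power of two $s$, in increasing order. In stage $s$ we repeat the following as long as possible:
\begin{quote}
if for some $x\in R$ the active discs $b\preceq(x,s)$ have total radius at least $2s$, replace them by the single \emph{merged} disc $(x,s)$.
\end{quote}
Each merge reduces the number of active discs, and nothing happens unless $\min_u\ell_u\le s\le L/2$. So the process takes polynomial time. A merge in stage $s$ reduces the total active radius by at least $s$. Hence all merged discs ever created have total radius at most $L$.

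Let $\B$ contain the ball $\Ball(x,4\rho)$ for each merged disc $(x,\rho)$, and for each pair $(x,\rho)=(u,2^{-i}\ell_u)$ with $u\ne o$ and integer $i\ge0$. Its total radius is at most $4(L+2L)=12L$.

\smallskip\noindent{\bf The Set $\Gamma_R(v,r)$.}
Consider the active discs at the end of stage $s=4r$. For $u\ne o$, let $b(u)$ be the active disc that descends from $(u,\ell_u)$ through merges. It contains both $u$ and $\pi(u)$. It is either $(u,\ell_u)$ itself or a merged disc of radius at most $4r$. Let $U=R\cap\Ball(v,2r)$, and note that $o\notin U$.

Suppose first that $b(u)$ has radius greater than $r$ for some $u\in U$. If $b(u)$ is a merged disc, let $(x,\rho)=b(u)$. Otherwise let $(x,\rho)=(u,2^{-i}\ell_u)$, with $i$ chosen so that $r<\rho\le2r$. In both cases $r<\rho\le4r$ and $d(v,x)\le2r+\rho$. So $\Ball(x,4\rho)\in\B$ contains $\Ball(v,r)$, and we take $\Gamma_R(v,r)=\{v\}$.

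From now on, all the discs $b(u)$ with $u\in U$ have radius at most $r$. Each of them satisfies $d(x_b,v)+\rho_b\le2r+2\rho_b\le4r$, that is, $b\preceq(v,s)$. No further merge was possible in stage $s$, so
\begin{equation}\label{eq:mass}
\text{the distinct discs $b(u)$, $u\in U$, have total radius less than $8r$.}
\end{equation}

For $u\in R\cap\Ball(v,r)$, follow parents from $u$ to the first vertex $u'\notin U$. List the discs $b(\cdot)$ of the vertices before $u'$, and erase loops from this list. We get a \emph{chain} of distinct discs $b_1,\dots,b_m$, all counted in \eqref{eq:mass}, in which $b_1$ contains $u$, $b_m$ contains $u'$, and consecutive discs share a point. Since $d(u,u')>r$, their total radius exceeds $r/2$.

We now select discs, and maintain a connected graph on $v$ and the centers of the selected discs. We process the points $u\in R\cap\Ball(v,r)$ one at a time, as follows.
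\begin{enumerate}
\item[(a)] Suppose that no disc in the chain of $u$ is selected yet. Select all of them, and add the path $v,x_{b_1},\dots,x_{b_m}$. With $\Sigma=\sum_i\rho_{b_i}>r/2$, its length is at most $2r+2\Sigma\le6\Sigma$.
\item[(b)] Otherwise, let $b_j$ be the first selected disc of the chain, and put $\Sigma=\sum_{i<j}\rho_{b_i}$. If $\Sigma\ge\rho_{b_j}$, select $b_1,\dots,b_{j-1}$ and add the path $x_{b_1},\dots,x_{b_j}$. Its length is at most $2\Sigma+\rho_{b_j}\le3\Sigma$.
\item[(c)] If instead $\Sigma<\rho_{b_j}$, do nothing. In this case $d(u,x_{b_j})\le2\Sigma+\rho_{b_j}<3\rho_{b_j}$.
\end{enumerate}
Let $\Gamma_R(v,r)$ be the vertex set of the final graph. Each added path is at most $6$ times as long as the total radius of the newly selected discs, so (i) follows from \eqref{eq:mass}. In all three cases, $u$ is within distance $3\rho_b$ of the center of a selected disc $b$. The ball $\Ball(x_b,4\rho_b)$ belongs to $\B$, has radius at most $4r$, and contains $x_b\in\Gamma_R(v,r)$. This proves (ii). \qed
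\end{proof}

\subsection{The Algorithm and Its Cost}

Let $R(\omega)$ consist of $o$ and all demands of the scenario $\omega$. Let $T_t$ be the set of points that Algorithm~\ref{alg:st} has connected to $o$ by the end of step $t$.

\begin{algorithm}[ht]
\caption{\postst: step $t$, with connected set $T_{t-1}$ (initially $T_0=\{o\}$)}\label{alg:st}
\begin{enumerate}
\item Let $\delta_t=d(v_t,T_{t-1})$. If $\delta_t=0$, do nothing. Otherwise buy a shortest edge from $v_t$ to $T_{t-1}$ and continue.
\item Let $r_t$ be the largest integer power of two with $100r_t\le\delta_t$.
\item Draw $\omega'$ from the sampler, and buy a minimum spanning tree of $\Gamma'_t=\Gamma_{R(\omega')}(v_t,r_t)$.
\end{enumerate}
\end{algorithm}

We ignore the steps with $\delta_t=0$. The skeleton is defined because $d(v_t,o)\ge\delta_t>2r_t$. By Lemma~\ref{lem:skeleton}(i),
\begin{equation}\label{eq:ststep}
\cost_t\le\delta_t+48r_t\le\min\{248\,r_t,\ 1.48\,\delta_t\}.
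\end{equation}

For the analysis, let $R=R(\omega)$ be the true set of demands together with the root. Let $L$ and $\B$ be given by Lemma~\ref{lem:skeleton} for $R$, and let $\Gamma_t=\Gamma_R(v_t,r_t)$. We view each edge $xy$ as a segment of length $d(x,y)$, extend $d$ to points on edges by shortest paths, and write $|\cdot|$ for length. Let $H$ be the union of all edges that the benchmark buys. Since $H$ connects $R$, we have $L\le2|H|$.

At the end of step $t$, the benchmark owns a simple path from $v_t$ to $o$. Choose one as a function of $h_t$. For each $\theta\in[0,r_t/2]$, take the first point of this path at distance $\theta$ from $v_t$, and let $Z_t\subseteq H$ be the set of these points. Along the path, $d(v_t,\cdot)$ is piecewise linear with slopes $\pm1$. So it maps $Z_t$ bijectively onto $[0,r_t/2]$ and preserves length. Consequently,
\begin{equation}\label{eq:regular}
|Z_t|=r_t/2,\qquad\text{and}\qquad|Z_t\cap\Ball(x,\rho)|\le2\rho\quad\text{for all $x$ and $\rho$}.
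\end{equation}
The \emph{lucky} part of $Z_t$ is
\[
Z_t^+=\{z\in Z_t:\ d(z,\Gamma'_t)\le d(z,\Gamma_t)\}.
\]

\begin{lemma}[Charging Lemma]\label{lem:charge}
In every realization, $\sum_t|Z_t^+|\le|H|+48L$.
\end{lemma}

\begin{proof}
The sets $Z_t^+\setminus\bigcup_{t'>t}Z_{t'}$ are disjoint subsets of $H$, so they contribute at most $|H|$. We charge the remaining points to balls of $\B$.

Let $z\in Z_t^+\cap Z_{t'}$ with $t'>t$, and put $u=v_{t'}$. Then $d(u,z)\le r_{t'}/2$ and
\begin{equation}\label{eq:later}
100r_{t'}\le\delta_{t'}\le d(u,T_t).
\end{equation}
As $v_t\in T_t$, we have $d(u,T_t)\le d(u,v_t)\le(r_{t'}+r_t)/2$. With \eqref{eq:later}, this gives $r_{t'}\le r_t$, and thus $u\in R\cap\Ball(v_t,r_t)$. By Lemma~\ref{lem:skeleton}(ii), some ball $B=\Ball(x,\rho)\in\B$ with $\rho\le16r_t$ contains $u$ and a point of $\Gamma_t$. Since $\Gamma'_t\subseteq T_t$ and $z$ is lucky,
\[
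d(u,T_t)\le d(u,z)+d(z,\Gamma'_t)\le d(u,z)+d(z,\Gamma_t)\le2d(u,z)+2\rho\le r_{t'}+2\rho .
\]
Comparing with \eqref{eq:later} gives $r_{t'}\le\rho$. We charge the pair $(t,z)$ to $B$, and record that
\begin{equation}\label{eq:claim}
d(z,x)\le2\rho,\qquad d(x,T_t)\le4\rho,\qquad d(v_t,x)\le r_t+\rho,\qquad\rho\le16r_t .
\end{equation}

By \eqref{eq:regular} and the first inequality, the points that one step charges to $B$ lie in a subset of $Z_t$ of length at most $4\rho$. Moreover, only one step can charge $B$. Indeed, if two steps $t_1<t_2$ did, then \eqref{eq:claim} would give
\[
\delta_{t_2}\le d(v_{t_2},x)+d(x,T_{t_1})\le r_{t_2}+5\rho\le81r_{t_2},
\]
contrary to $\delta_{t_2}\ge100r_{t_2}$. The total charge is therefore at most $4\cdot12L$. \qed
\end{proof}

\noindent{\bf The Proof of Theorem~\ref{thm:st}.}
The radius $r_t$ and the set $Z_t$ are determined by $\G_t$. Given $\G_t$, fix $z\in Z_t$ and apply Lemma~\ref{lem:compare} to the true and the sampled scenario, with $g(\omega)=d(z,\Gamma_{R(\omega)}(v_t,r_t))$. It shows that $z\in Z_t^+$ with probability at least $\eps^2/2$. Integrating over $Z_t$ gives $\E[\,|Z_t^+|\mid\G_t]\ge\eps^2r_t/4$. By \eqref{eq:ststep}, Lemma~\ref{lem:charge} and $L\le2|H|$,
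\[
\E\Big[\sum_t\cost_t\Big]\le248\cdot\frac4{\eps^2}\cdot\E\Big[\sum_t|Z_t^+|\Big]\le\frac{992\cdot97}{\eps^2}\,\E[\,|H|\,]<\frac{10^5}{\eps^2}\,\on .
\]
For arbitrary samples, $\delta_t\le d(v_t,\{o,v_1,\dots,v_{t-1}\})$. The sum of the latter distances is $O(\log n)\cdot\opt(\omega)$ by the analysis of the greedy algorithm~\cite{IW91}. So \eqref{eq:ststep} also gives the worst-case bound. \qed

\subsection{Rent-or-Buy}

In single-source rent-or-buy, each demand is routed to $o$ on arrival. An edge can be rented for one demand at its length, or bought for good at $M\ge1$ times its length. The usual random marking reduction (see e.g.~\cite{AAB04}) works against the online benchmark as well.

\begin{corollary}
Given an $\eps$-faithful sampler, single-source rent-or-buy has a polynomial-time online algorithm of expected cost $O(1/\eps^2)\cdot\on$.
\end{corollary}

\begin{proof}
Mark each step independently with probability $1/M$. Form an OST instance whose demand at step $t$ is $v_t$ if the step is marked and $o$ otherwise, and whose signal is $(v_t,s_t)$ together with the mark. Adding fresh marks to the sampled future gives an $\eps$-faithful sampler for this instance. We buy the edges that \postst\ buys on it, and we rent a shortest edge to $T_{t-1}$ for each unmarked demand.

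Let $S$ be the total length bought. The distance $d(v_t,T_{t-1})$ is independent of the mark of step $t$, and it is paid for in $S$ if the step is marked. So the expected rent is at most $M\,\E[S]$, and our expected cost is at most $2M\,\E[S]$.

Now consider the OST algorithm that simulates the best online rent-or-buy algorithm. It buys the edges that this algorithm buys, and also those that it rents for marked demands. Its expected cost is at most $\on/M$. By Theorem~\ref{thm:st}, $\E[S]=O(1/\eps^2)\cdot\on/M$. \qed
\end{proof}

\section{Lower Bound}\label{sec:lb}

We prove Theorem~\ref{thm:lb} by adding a random stopping time to the tree construction of~\cite{Fot08}.

\begin{proof}[of Theorem~\ref{thm:lb}]
Let $\ell=\lfloor1/(2\gamma)\rfloor\ge2$. The metric is a complete binary tree of depth $\ell$, in which the edges between depths $i$ and $i+1$ have length $\ell^{-(i+1)}$. Every vertex has opening cost $1$.

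\smallskip\noindent{\bf Demand Sequence.}
Each root-to-leaf path $P=(u_0,\dots,u_\ell)$ defines a prior $\D_P$ without signals. Phase $i$ consists of $\ell^i$ demands at $u_i$. After each phase $i<\ell$, the sequence ends with probability $\gamma$, independently of the past. Let $J$ be the last phase, and take $\F^*=\{u_J\}$.

\smallskip\noindent{\bf Benchmark Cost.}
For $j>i$ we have $d(u_i,u_j)\le2\ell^{-(i+1)}$. So opening only $u_\ell$, or only $u_J$, costs at most $1+\ell\cdot(2/\ell)=3$. An algorithm that knows $\D_P$ can open $u_\ell$ at the first step. Thus $\on\le3$ and $\rf\le3$.

\smallskip\noindent{\bf Prediction Sequence.}
Let $p_t=v_t$. Given any history, the current phase is the last one with probability at least $\gamma$, and then $p_t=c_t^*$. So $\gamma_t\ge\gamma$. For the same reason, the sampler that completes the current phase and stops is $\gamma$-faithful. Neither reveals anything beyond the history.

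\smallskip\noindent{\bf Algorithm's Cost.}
Choose $P$ uniformly at random, and fix the random bits of the algorithm. The event $J=\ell$ is independent of $P$ and has probability at least $1-\gamma\ell\ge1/2$. Condition on it, and let $V_i$ be the set of vertices in the subtree of $u_i$.

Consider the end of phase $i$, where $1\le i<\ell$. If the algorithm has no facility in $V_i$, then it paid at least $\ell^i\cdot\ell^{-i}=1$ for assignments in this phase. Otherwise, fix one of its facilities in $V_i$. The vertex $u_{i+1}$ is still a uniformly random child of $u_i$, so this facility lies in $V_i\setminus V_{i+1}$ with probability at least $1/2$. The sets $V_i\setminus V_{i+1}$ are disjoint, so no cost is counted twice. The conditional expected cost is therefore at least $(\ell-1)/2$.

Removing the conditioning and averaging over the random bits, we find a path $P$ for which the expected cost under $\D_P$ is at least $(\ell-1)/4=\Omega(1/\gamma)\cdot(\on+\rf)$. \qed
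\end{proof}

\begin{remark}
Theorems~\ref{thm:master} and~\ref{thm:lb} determine the dependence on reliability up to a constant factor. For $\eps$-faithful samplers, they leave a gap between $\Omega(1/\eps)$ and $O(1/\eps^2)$. We also leave open whether Theorem~\ref{thm:st} extends to Steiner forests. Lemma~\ref{lem:charge} uses the fact that later steps charging the same point have smaller radii, and this can fail when there is no common root.
\end{remark}

\end{document}
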